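\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\sM}{{\mathscr M}}
\newcommand{\sN}{{\mathscr N}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\sT}{{\mathscr T}}
\newcommand{\sU}{{\mathscr U}}
\newcommand{\sX}{{\mathscr X}}
\newcommand{\Mbar}{\overline{M}_0}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\lt}{{\rm lt}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
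\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Deforming rational curves: a short proof]{A short proof of the deformation theorem for rational curves on primitive symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lehn, Mongardi and Pacienza that rational curves ruling a divisor in a primitive symplectic variety deform along their Hodge locus. One instance of the projection formula shows both that the general curve meets only hypersurface singularities and that the divisor is dual to the curve. Deformations can then be counted on the singular variety itself. Two examples on $K3$ surfaces show that the original formulation needs two corrections, which we supply.
\end{abstract}

\maketitle

\section{Introduction}

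Primitive symplectic varieties are singular analogs of compact hyperk\"ahler manifolds. By the work of Bakker and Lehn \cite{BL22}, their locally trivial deformations are governed by periods, and one would like to know which subvarieties survive such a deformation. On a hyperk\"ahler manifold, the rational curves ruling a divisor survive as long as their class stays of Hodge type, see \cite{AV15,CMP19} and the earlier \cite{Ran95}. Lehn, Mongardi and Pacienza carried this over to the singular, possibly non-projective case in \cite[Theorem~1.1]{LMP21}. We give a simpler proof of their result, in the following form.

\begin{thm}\label{thm:main}
Let $X$ be a primitive symplectic variety of dimension $2n$, let $f:C\to X$ be a genus zero stable map of class $\beta$, and let $M\ni[f]$ be an irreducible component of $\Mbar(X,\beta)$ whose curves cover a divisor. Assume that
\begin{equation}\label{eq:star}
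\dim M=2n-2.
\end{equation}
This is automatic if $f$ is birational onto its image and sends no node of $C$ to $X_\sing$, in particular if $f$ is the general curve in the ruling of a uniruled prime divisor.

Let $\sX\to S:=\Def^\lt(X)$ be the universal locally trivial deformation, $B\subset S$ the Hodge locus of $\beta$, and $\sM$ any irreducible component of $\overline{\sM}_0(\sX/S,\beta)$ containing $M$.
\begin{enumerate}
\item The component $\sM$ has dimension $\dim B+2n-2$ and maps onto $B$.
\item For every $b\in B$, the fiber $\sX_b$ contains a nonzero effective divisor $D_b$ covered by curves parametrized by $\sM$. If $D_b$ is $\Q$-Cartier, its class is a positive multiple of the dual class $\beta^\vee$.
\item If $\Mbar(X,\beta)$ is reduced at the general point of $M$, then $\sM$ is the only component containing $M$, and it is smooth, even over $B$, at the general point of $M$.
\end{enumerate}
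\end{thm}

The statement in \cite{LMP21} contains neither \eqref{eq:star} nor the reducedness assumption in (3). \emph{In that literal form it is false, and neither assumption can simply be omitted.} Condition \eqref{eq:star} is implicit in the original proof, whose first step deduces it from a result about the general curve of the ruling. Without it, the curves need not deform over $B$ (Example~\ref{ex:one}). Smoothness is inferred in \cite{LMP21} from the dimension being the expected one. However, the uniqueness and smoothness assertion can fail even when $f$ is the normalization of an irreducible curve (Example~\ref{ex:two}). Items (1) and (2) hold for every ruling, with no assumption on the singularities or the projectivity of $X$.

The original proof lifts the curves to a simultaneous resolution of $\sX\to S$ and must then show that they meet no divisor of positive discrepancy. For this it uses the functorial pull-back of reflexive forms of Kebekus--Schnell \cite{KS21}, the local product structure of symplectic singularities \cite{Kal06}, and the crepancy of a functorial resolution in codimension two. It also uses the MRC fibration to obtain \eqref{eq:star}, and the N\'eron--Severi group of a very general fiber to find the class of $D_b$.

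Our proof has none of these steps. We regard the symplectic form $\sigma$ as a class in the singular cohomology of $X$, where pull-backs exist for free. For a compact $(2n-2)$-dimensional family of curves $T\xleftarrow{p}\sC\xrightarrow{e}X$ covering a divisor, the Leray spectral sequence and the projection formula give
\[
\pair{(\sigma\bar\sigma)^{n-1}}{e_*\xi}=v\cdot\deg(\xi/T)\qquad\text{for all }\xi\in H_{4n-4}(\sC,\C),
\]
with a constant $v>0$. This identity computes the class of the divisor. It also shows that the general curve misses any given subset of codimension three. Outside such a subset $X$ has only hypersurface singularities, and for those Mori's dimension estimate needs no resolution. Like \cite{LMP21}, we take as given the foundations underlying the statement: the Hodge theory and local deformation theory of \cite{BL22} (which themselves use \cite{KS21}), and the existence and properness of spaces of stable maps.

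Several ideas come from earlier work. The avoidance of codimension three was discovered in \cite[Theorem~3.8]{LMP21}, and only its proof is different here. The dimension count in (1) is that of \cite[Proposition~3.1]{CMP19}, see also \cite{Ran95,AV15}. Mori's estimate for complete intersection singularities is due to Koll\'ar \cite[Theorem~II.1.3]{Kol96}. Descending a $2$-form to the base of a family of rational curves is a standard device in the spirit of Mumford \cite{Mum68}, used for instance in \cite{OSY19,LMP21}. For smooth $X$, Lemma~\ref{lem:hodge} is well known, see \cite{Huy99}, and so is the duality between a divisor and its ruling, see \cite{Mar13,CMP19}.

\section{Preliminaries}

We treat singularities in \ref{ss:sympl}, the quadratic form in \ref{ss:bbf}, and moduli spaces in \ref{ss:moduli}. Homology and cohomology have complex coefficients unless otherwise stated, and $\pair{\cdot}{\cdot}$ is the pairing between them.

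\subsection{Symplectic varieties}\label{ss:sympl}

Throughout, $X$ is a \emph{primitive symplectic variety} of dimension $2n$. Thus $X$ is normal, compact and K\"ahler, $H^1(X,\sO_X)=0$, and $H^0(X_\reg,\Omega^2)$ is spanned by a symplectic form $\sigma$ that extends holomorphically to a resolution. We fix a projective resolution $\pi:Y\to X$ which is an isomorphism over $X_\reg$. The form $\sigma^n$ trivializes $\omega_X$. The singularities of $X$ are rational, hence Cohen--Macaulay, see \cite{Bea00,BL22}.

The following is a weak form of \cite[Corollary~1.14]{Rei80}. We recall the argument, as we need it for analytic spaces.

\begin{lem}\label{lem:hyp}
The analytic set $\Sigma\subset X$ of points of embedding dimension greater than $2n+1$ has codimension at least $3$.
\end{lem}

\begin{proof}
Otherwise, by normality, there is an open set $U\subset X$ in which $\Sigma=X_\sing$ is a nonempty manifold of dimension $2n-2$. Shrinking $U$, extend coordinates on this manifold to a map $h:U\to\C^{2n-2}$. By Sard's theorem, there is $x\in\Sigma\cap U$ such that $h(x)$ is a regular value of $h\circ\pi$. The fiber of $h$ through $x$ is a Cohen--Macaulay surface which is smooth away from $x$, hence normal. On it, the $2$-form $\sigma^n/(dh_1\wedge\dots\wedge dh_{2n-2})$ has no zeros away from $x$, and it extends to the smooth fiber of $h\circ\pi$. So the surface is Du Val at $x$ and has embedding dimension at most $3$. Then $X$ has embedding dimension at most $2n+1$ at $x$, a contradiction.
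\end{proof}

\subsection{The Beauville--Bogomolov--Fujiki form}\label{ss:bbf}

As the singularities are rational, $\pi^*:H^2(X)\to H^2(Y)$ is injective and its image contains $H^{2,0}(Y)$, see \cite[Section~2]{BL22}. We may therefore view $\sigma$ as an element of $H^2(X)$ and put
\[
w:=(\sigma\bar\sigma)^{n-1}\in H^{4n-4}(X).
\]
With $\int_X(\sigma\bar\sigma)^n=1$, the Beauville--Bogomolov--Fujiki form $q$ is a positive multiple of
\begin{equation}\label{eq:bbf}
\alpha\mapsto \frac n2\int_Xw\alpha^2+(1-n)\int_Xw\sigma\alpha\int_Xw\bar\sigma\alpha .
\end{equation}
It is nondegenerate \cite[Section~5]{BL22}. The \emph{dual} of $\beta\in H_2(X)$ is the class $\beta^\vee\in H^2(X)$ with $q(\beta^\vee,\alpha)=\pair\alpha\beta$ for all $\alpha$. We fix a K\"ahler class $\kappa\in H^2(X)$.

\begin{lem}\label{lem:hodge}
Let $\Gamma\subset X$ be an irreducible compact curve and $D$ a nonzero effective Weil divisor.
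\begin{enumerate}
\item $\pair{\sigma}{\Gamma}=0$.
\item $\pair{\kappa w}{D}>0$.
\item If $D$ is $\Q$-Cartier with class $\delta\in H^2(X)$, then $q(\delta,\alpha)=c\pair{\alpha w}{D}$ for all $\alpha\in H^2(X)$, where $c>0$ is a constant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $\pi$ is projective, $\Gamma$ is the image of a curve in $Y$, and a holomorphic $2$-form vanishes on that curve.

(2) We integrate over the strict transform of $D$ in $Y$. The integrand is positive at a general point of each component, because a symplectic form has rank $2n-2$ on a hyperplane.

(3) Polarize \eqref{eq:bbf}. The second term does not contribute, since $\delta$ has type $(1,1)$.
\end{proof}

\subsection{Moduli spaces of stable maps}\label{ss:moduli}

The space $S=\Def^\lt(X)$ is smooth, the fibers of $\sX\to S$ are primitive symplectic, and the period map is a local isomorphism from $S$ to the quadric $\{q=0\}\subset\P H^2(X)$, see \cite[Theorem~4.7, Corollary~4.11, Proposition~5.5]{BL22}. We take $S$ to be a small ball centered at $0$, and write $\sigma_s$ for the symplectic form on $\sX_s$. The class $\beta$ of a nonconstant stable map is real and nonzero, so its Hodge locus
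\[
B=\{s\in S\mid\pair{\sigma_s}{\beta}=0\}
\]
is a smooth connected hypersurface. The relative space of stable maps $\sN:=\overline{\sM}_0(\sX/S,\beta)$ is proper over $S$, see the references at the beginning of \cite[Section~3]{LMP21}. Its image lies in $B$ by Lemma~\ref{lem:hodge}(1).

Irreducible components carry the reduced structure. Local statements about these stacks refer to charts, and topological statements refer to coarse spaces. On coarse spaces, the fiber of the universal curve $\sC\to T$ over $[f]$ is $C/\Aut(f)$, which is again a tree of rational curves. For irreducible $T$, the cycle $[\sC]$ counts each component of $\sC$ with the generic degree of $C\to C/\Aut(f)$ over it. Its general fiber then pushes forward to $\beta$.

\section{Deforming rational curves along the Hodge locus}

We first bound the dimension of spaces of maps from below and from above, then prove the identity announced in the introduction, and finally deduce Theorem~\ref{thm:main}. The lower bound is the version of \cite[Theorem~II.1.3]{Kol96} for stable maps to analytic spaces.

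\begin{prop}\label{prop:mori}
Let $W$ be a reduced complex space of pure dimension $m$ and $f:C\to W$ a genus zero stable map. Suppose that $f(C)\cap W_\sing$ is a finite set of hypersurface singularities of $W$. Then every irreducible component of the space of stable maps to $W$ through $[f]$ has dimension at least $m-3-\deg f^*\omega_W$.
\end{prop}

\begin{proof}
Near $f(C)$, the cotangent complex of $W$ is the sheaf $\Omega_W$, which has local resolutions $0\to\sO_W\to\sO_W^{m+1}\to\Omega_W\to0$. Hence $E:=(Lf^*\Omega_W)^\vee$ is a perfect complex in degrees $0$ and $1$, of rank $m$ and determinant $f^*\omega_W^{-1}$. Put $h^i:=\dim\mathbb H^i(C,E)$.

Given a deformation of $C$ over a small extension of Artin rings, the obstruction to extending a deformation of $f$ lies in $\mathbb H^1(C,E)$, and the extensions form a torsor under $\mathbb H^0(C,E)$. See \cite[III.2.2]{Ill71}, and \cite{BF03} for the analytic setting. Let $V$ be the semiuniversal deformation space of $C$, which is smooth of dimension $\dim\Aut(C)-3$. Near $f$, the space of maps from the fibers over $V$ to $W$ is thus cut out by $h^1$ equations in $V\times\C^{h^0}$. After dividing by reparametrizations, each component has dimension at least $h^0-h^1-3$.

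By Riemann--Roch, $h^0-h^1+h^2=m-\deg f^*\omega_W$, so it remains to see that $h^2=0$. We have $\mathbb H^2(C,E)=H^1(C,f^*T^1)$, where $T^1=\mathscr Ext^1(\Omega_W,\sO_W)$. The restriction of $T^1$ to $f(C)$ has finite support, so $f^*T^1$ is a quotient of a trivial bundle. Since $H^1(C,\sO_C)=0$, we get $h^2=0$.
\end{proof}

The next lemma serves only to verify \eqref{eq:star}. We call $f$ \emph{birational onto its image} if it is injective outside a finite subset of $C$.

\begin{lem}\label{lem:dim}
Let $M\ni[f]$ be an irreducible component of $\Mbar(X,\beta)$ whose curves cover a divisor. If $f$ is birational onto its image and sends no node to $X_\sing$, then $\dim M=2n-2$.
\end{lem}

\begin{proof}
Both conditions on $f$ are open. Over a small polydisc $U$ around a general point of $M$, the universal map consists of maps $e_i:\P^1\times U\to X$ glued along sections. No $e_i$ has image in $X_\sing$: either its domain contains a node, or it is the only component and covers a divisor. So $e_i$ lifts meromorphically to $Y$, and $e_i^*\sigma$ is holomorphic by Hartogs' theorem. Every holomorphic $2$-form on $\P^1\times U$ comes from $U$. Restricting to the nodes, we see that all the $e_i^*\sigma$ come from the same form $\eta$ on $U$. Let $r$ be its generic rank.

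Near a general point, $e_i$ is a submersion onto a submanifold $Z_i\subset X_\reg$ of dimension at most $2n-1$. The form $\sigma|_{Z_i}$ has rank $r$ and its kernel contains the tangent line of the curve, so $r<\dim Z_i$. One $Z_i$ is a hypersurface, which gives $r=2n-2$. Hence all $Z_i$ are hypersurfaces, and the kernel of $\sigma|_{Z_i}$ is exactly that tangent line.

If $\dim U>2n-2$, choose a small disc $\Delta$ tangent to $\ker\eta$ through a general point of $U$. Every $e_i$ has generic rank one on $\P^1\times\Delta$, so all maps in $\Delta$ have the same image $R$. But only finitely many stable maps are birational onto $R$, as their domains arise from the normalization of $R$ by gluing points over $R_\sing$. This is a contradiction.
\end{proof}

We come to the main step.

\begin{thm}\label{thm:key}
Let $T\subset\Mbar(X,\beta)$ be a compact irreducible analytic subset of dimension $2n-2$, with universal curve $p:\sC\to T$ and evaluation map $e:\sC\to X$. Suppose that $\dim e(\sC)=2n-1$, so that $D:=e_*[\sC]$ is a nonzero effective divisor.
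\begin{enumerate}
\item If $D$ is $\Q$-Cartier, its class is a positive multiple of $\beta^\vee$.
\item Let $Z\subset X$ be a closed analytic subset with $\codim Z\geq2$. The image of the general curve of $T$ meets $Z$ in a finite set, which is empty if $\codim Z\geq3$.
\end{enumerate}
\end{thm}

\begin{proof}
The fibers of $p$ are connected and simply connected, so the Leray spectral sequence gives an exact sequence
\[
H^2(T)\xrightarrow{\ p^*\ }H^2(\sC)\longrightarrow H^0(T,R^2p_*\C).
\]
The class $e^*\sigma$ vanishes on every fiber by Lemma~\ref{lem:hodge}(1). Hence $e^*\sigma=p^*\tau$ for some $\tau\in H^2(T)$. Put $v:=\pair{(\tau\bar\tau)^{n-1}}{[T]}$. For $\xi\in H_{4n-4}(\sC)$, define $\deg(\xi/T)$ by $p_*\xi=\deg(\xi/T)[T]$. Since $e^*w=p^*(\tau\bar\tau)^{n-1}$, the projection formula gives
\begin{equation}\label{eq:key}
\pair{w}{e_*\xi}=v\cdot\deg(\xi/T).
\end{equation}

(1) For $\alpha\in H^2(X)$, take $\xi=e^*\alpha\cap[\sC]$. Its degree is computed on a general fiber and equals $\pair\alpha\beta$. So \eqref{eq:key} reads
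\[
\pair{\alpha w}{D}=v\pair\alpha\beta .
\]
For $\alpha=\kappa$, Lemma~\ref{lem:hodge}(2) shows that $v>0$, whether or not $D$ is $\Q$-Cartier. If it is, its class is $cv\beta^\vee$ by Lemma~\ref{lem:hodge}(3).

(2) The image of a nonconstant stable map is the union of the images of its noncontracted components. It therefore suffices to consider an irreducible component $\sC'$ of $\sC$ whose general fiber over $T$ has positive $\kappa$-degree. Taking $\xi=e^*\kappa\cap[\sC']$ in \eqref{eq:key} gives $e_*[\sC']\neq0$. Thus $e(\sC')$ is a divisor, and it is not contained in $Z$. It follows that $\sC'\cap e^{-1}(Z)$ has dimension at most $2n-2$, so its general fiber over $T$ is finite.

If this fiber is nonempty, some irreducible component $A$ of $\sC'\cap e^{-1}(Z)$ has dimension $2n-2$ and positive degree over $T$. Taking $\xi=[A]$ in \eqref{eq:key} gives $e_*[A]\neq0$. Hence $\dim Z\geq\dim e(A)=2n-2$.
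\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about \eqref{eq:star} is Lemma~\ref{lem:dim}. From now on we replace $[f]$ by a general point of $M$. In particular, it lies on no other component of $\Mbar(X,\beta)$.

(1) By Theorem~\ref{thm:key}(2) for $T=M$, the curve $f(C)$ meets $X_\sing$ in a finite set and misses the set $\Sigma$ of Lemma~\ref{lem:hyp}. As $\sX$ is locally isomorphic to $X\times S$, Proposition~\ref{prop:mori} applies to $f:C\to\sX$. The bundle $f^*\omega_{\sX}=f^*\omega_X$ is trivial, and every connected compact curve in $\sX$ lies in a fiber over $S$. Therefore
\[
\dim\sM\geq\dim\sX-3=\dim B+2n-2 .
\]
On the other hand, the fiber of $\sM\to B$ has dimension $2n-2$ at $[f]$. So equality holds and the image of $\sM$ has dimension $\dim B$. By properness, this image is $B$.

(2) By Theorem~\ref{thm:key}(1) for $\sX_b$, it suffices to find a compact irreducible $T\subset\sM_b$ of dimension $2n-2$ whose curves sweep out a set of dimension $2n-1$. For $b=0$ we take $T=M$, so we may assume $\dim B>0$.

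Write $p$ and $e$ for the projection and the evaluation map of the universal curve over $\sM$. Since $M$ has dimension $2n-2$ and covers a divisor, some point over $[f]$ is isolated in its fiber under $e$. Let $\sU$ be an irreducible component of the universal curve through this point. Then $e(\sU)$ is irreducible of dimension $\dim B+2n-1$ and maps onto $B$. So all its fibers over $B$ have dimension at least $2n-1$.

Choose a small disc $\Delta\subset B$ through $b$ over whose general point the fiber of $\sM$ has dimension $2n-2$. By the above, some irreducible component $\sU'$ of $\sU|_\Delta$ maps onto $\Delta$ and has an image $\sD:=e(\sU')$ of dimension at least $2n$. The set $\sT:=p(\sU')$ has dimension at most $2n-1$. Both $\sD$ and $\sT$ are irreducible and map onto $\Delta$, so
\[
\dim\sD_b\geq2n-1\qquad\text{and}\qquad\dim\sT_b\leq2n-2 .
\]
The curves of $\sT_b$ cover $\sD_b$, so one of the irreducible components of $\sT_b$ is the required $T$.

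(3) The fiber of $\sN\to S$ over $0$ is now smooth of dimension $2n-2$ at $[f]$. Extending local coordinates on it, we embed the germ $(\sN,[f])$ into $S\times\C^{2n-2}$ over $S$. As a set, the image lies in the smooth germ $B\times\C^{2n-2}$, and by (1) it has the same dimension. So the reduction of $(\sN,[f])$ is $B\times\C^{2n-2}$, which proves both claims.
\end{proof}

We close the section with three complements. None of them is used above.

\begin{rmk}\label{rmk:immersion}
The assumption of (3) holds if the general member of $M$ is an immersion $f:\P^1\to X_\reg$. Indeed, $\sigma$ induces a surjection from the normal bundle $N_f$ onto $\omega_{\P^1}$. Its kernel $N'$ is symplectic of rank $2n-2$, hence of degree zero, and $H^0(N_f)=H^0(N')$. As the curves cover a divisor, $N'$ is generically generated by its sections, so it is trivial. Thus $h^0(N_f)=2n-2=\dim M$. If $\codim X_\sing\geq3$, for instance if $X$ is terminal, the general curve lies in $X_\reg$ automatically by Theorem~\ref{thm:key}(2).
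\end{rmk}

\begin{rmk}\label{rmk:covers}
If $C=\P^1$, then even without \eqref{eq:star} some component $\sM\supset M$ maps onto $B$ and satisfies (2). The very general member of $M$ is a $d$-fold cover of a map which is birational onto its image. By countability, we may take these maps in a single component $M'$. It covers the same divisor, as $X$ is not uniruled, so Theorem~\ref{thm:main} applies to $M'$ and a component $\sM'\supset M'$. The $d$-fold covers of the members of $\sM'$ with domain $\P^1$ form an irreducible family, and any component $\sM$ containing this family will do.
\end{rmk}

\begin{rmk}\label{rmk:nodes}
The condition on the nodes in Lemma~\ref{lem:dim} is also imposed in \cite[Setting~3.4]{LMP21}. We used it only to define the forms $e_i^*\sigma$ and to compare them along the nodes. It can be dropped, with the same proof, if one uses the functorial pull-back of \cite[Theorem~14.1]{KS21} for this purpose.
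\end{rmk}

\section{Rational curves on $K3$ surfaces: two counterexamples}

Both examples satisfy the hypotheses of \cite[Theorem~1.1]{LMP21} as stated there.

\subsection{Components of excess dimension}

Without \eqref{eq:star}, the dominance of $B$ and the existence of $D_b$ can both fail.

\begin{example}\label{ex:one}
Let $X$ be a smooth quartic surface containing two incident lines $L_1$ and $L_2$. Let $C$ be a chain of three rational curves, and let $f$ map them isomorphically onto $L_1$, $L_2$ and $L_2$. Then $\beta=L_1+2L_2$ has square $-6$, and in particular it is primitive. As $L_1$ and $L_2$ span a negative definite lattice, $L_1+2L_2$ is the only effective divisor of class $\beta$. So any component $M\ni[f]$ covers the divisor $L_1\cup L_2$.

For very general $b\in B$, the Picard group of $\sX_b$ is $\Z\beta$. An irreducible curve on a $K3$ surface has nonzero class of square at least $-2$. Hence $\sX_b$ contains no curve at all.
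\end{example}

\subsection{Uniqueness and smoothness}

Without the reducedness assumption, item (3) can fail for the ruling of a prime divisor.

\begin{example}\label{ex:two}
Let $P(t)=t-t^8$. For small $s\in\C$, consider the Weierstrass fibration $X_s\to\P^1$ given by
\[
y^2=x\,\bigl(x^2+sx+P(t)\bigr),
\]
where $s$ and $P$ are viewed as sections of $\sO(4)$ and $\sO(8)$. The singular points of $X_s$ are the eight points $x=y=P(t)=0$. Near each of them, $u=x^2+sx+P(t)$ can replace $t$ as a coordinate, and the equation becomes $y^2=xu$. So the $X_s$ form a locally trivial family of nodal $K3$ surfaces, and these are primitive symplectic.

Let $X=X_0$, and let $f:\P^1\to X$ be the normalization of the cuspidal fiber $y^2=x^3$ over $t=0$. Since $X$ is not uniruled, Lemma~\ref{lem:dim} shows that $M=\{[f]\}$ is a component of $\Mbar(X,\beta)$. It covers the prime divisor $f(\P^1)$. We deform $f$ in two ways.

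First, blowing up the nodes in $\sX\to S$ gives a family of smooth $K3$ surfaces. The strict transform $R$ of $f(\P^1)$ is a smooth rational curve, and $R\cdot E=2$ for the exceptional curve $E$ over the origin. The class of $R$ stays of type $(1,1)$ over $B$, because it pushes forward to $\beta$. A smooth rational curve on a $K3$ surface deforms uniquely along its Hodge locus, so $R$ extends to a family $(R_b)_{b\in B}$, and $R_b\cdot E_b=2$. We obtain a section of $\sN\to B$ through $[f]$, all of whose members pass through a singular point of $\sX_b$. Since $\sN\to B$ is finite near $[f]$, this section is an irreducible component of the germ $(\sN,[f])$.

Second, define $t(s)$ by $P(t(s))=s^2/4$ and $t(0)=0$. The fiber of $X_s$ over $t(s)$ is $y^2=x(x+s/2)^2$, and its normalization is
\[
g_s:\P^1\to X_s,\qquad z\mapsto(x,y,t)=\bigl(z^2,\ z^3+sz/2,\ t(s)\bigr).
\]
This is a holomorphic family with $g_0=f$, so it defines an arc in $\sN$ through $[f]$. For $s\neq0$ we have $P(t(s))\neq0$, so $g_s$ misses the singular points of $X_s$. Thus the arc is not contained in the section above.

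The germ $(\sN,[f])$ is therefore reducible. Either several components of $\sN$ contain $M$, or the only one is singular at $M$.
\end{example}

\end{document}
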